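# The sharp phase transition of PhaseLift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact oversampling ratio at which PhaseLift recovers a positive semidefinite matrix of fixed rank from Gaussian rank-one measurements. The result holds over ℝ and ℂ, with and without trace minimization. For real phase retrieval the threshold exceeds 3.1, so the previously announced value 3 is incorrect.

## 1. Introduction

Let 𝔽 = ℝ (β = 1) or 𝔽 = ℂ (β = 2). Let $A\in\mathbb F^{m\times n}$ have independent standard Gaussian entries and rows $a_i^*$. Put $\mathcal A(X)=(a_i^*Xa_i)_{i\le m}$. For a deterministic $X_0\succeq0$ of rank $r$, consider

$$\text{(P}_{\rm tr})\quad \min\operatorname{Tr}X\ \text{ subject to }X\succeq0,\ \mathcal A(X)=\mathcal A(X_0),$$

and the feasibility problem (P₀) with the same constraints. For $r=1$ these are the two forms of PhaseLift. At what ratio $m/n$ do they start to recover $X_0$?

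### Previous results

Candès, Strohmer and Voroninski [1] proved recovery from $O(n\log n)$ measurements, and Candès and Li [2] from $O(n)$. The trace objective can be dropped [2, 3], and $O(rn)$ measurements suffice for rank $r$ [4, 5]. None of these results gives a sharp constant.

Two exact values have been proposed over ℝ.

- Abbasi, Salehi and Hassibi [6, Corollary 3] call the question a long-standing open problem. They state, by a universality argument, that (P_tr) succeeds when $m/n>3r$.
- Sarao Mannelli, Vanden-Eijnden and Zdeborová [7] argued for the threshold 2 for (P₀) when $r=1$.

The recent sharp thresholds for ellipsoid fitting [8, 9] concern the different regime $m\asymp n^2$.

### New results

Set $d=\beta r$. Let $\rho=\sqrt{\chi^2_d/d}$ and $Z\sim N(0,1)$ be independent. For random variables, $\|\cdot\|$ is the $L^2$ norm. For real $f=f(\rho,Z)\in L^2$, put

$$L(f)=\mathbb E\Big[\frac f{\rho+f}-\rho f\Big],\qquad R(f)=\frac{(\mathbb EfZ)^2}{\mathbb Ef^2},\quad R(0)=0.$$

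Let $\mathcal F_{\rm tr}=\{f>-\rho\}$ and $\mathcal F_0=\{f>-\rho,\ \mathbb E\rho f=0\}$. For $\bullet\in\{{\rm tr},0\}$, define

$$\delta_\bullet(d)=\sup_{f\in\mathcal F_\bullet}\min\{dL(f),R(f)\},\qquad \alpha_\bullet(d)=\frac d{\delta_\bullet(d)}.\tag1$$

"Whp" means with probability tending to one.

**Theorem 1.** Fix $r$ and $\bullet$, and let $m/n\to\alpha\in(0,\infty)$.

**(a)** If $\alpha>\alpha_\bullet(d)$, there is $C=C(\alpha,r,\beta)$ such that whp
$$\|X-X_0\|_F\le\frac Cm\|\mathcal A(X-X_0)\|_1$$
for all $X\succeq0$, restricted to $\operatorname{Tr}X\le\operatorname{Tr}X_0$ if $\bullet={\rm tr}$. In particular, $X_0$ is the unique solution of (P_•).

**(b)** If $\alpha<\alpha_\bullet(d)$, then whp there is $X\succ0$ with $\mathcal A(X)=\mathcal A(X_0)$, and with $\operatorname{Tr}X<\operatorname{Tr}X_0$ if $\bullet={\rm tr}$.

**Theorem 2.** We have
$$3.1<\alpha_{\rm tr}(1)<3.33,\qquad 6<\alpha_{\rm tr}(2)<6.21.$$
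Moreover $\alpha_{\rm tr}(d)<\alpha_0(d)$ for every $d$, and $\alpha_\bullet(d)/d\to3$ as $d\to\infty$.

Thus the value in [6] is incorrect for $r=1,2$, though asymptotically right for large $r$. The value in [7] is also incorrect. Complex phase retrieval has the same threshold as real rank-two recovery, and trace minimization strictly helps.

### Method

We start from the idea of Li, Sun and Chi [10], which builds on [2, 11]. Positivity alone forces recovery, and this is certified by an approximate dual matrix $\sum\lambda_ia_ia_i^*$ whose weights are truncated functions of a few Gaussian projections. They use this to obtain order-wise robustness to outliers.

We let the weights depend on one further Gaussian variable $Z$, generated adaptively from $A$, and optimize the weight function. The same optimizer yields a matching obstruction below the threshold. In particular, Theorem 1 shows that the $\ell_1$-residual program of [10] is stable under noise exactly down to $\alpha_0$.

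We use the standard bounds on extreme singular values of Gaussian matrices without comment.

## 2. The scalar problem

Fix $\bullet$. Write $\delta=\delta_\bullet$, $J=\delta/d=1/\alpha_\bullet$, and
$$M_t=\mathbb E\rho^t=(2/d)^{t/2}\,\Gamma\big(\tfrac{d+t}2\big)\big/\Gamma\big(\tfrac d2\big).$$

**Lemma 3.** We have $0<\delta\le\frac12$. There are a maximizer $f$ of (1) and constants $s,\gamma>0$, $\tau\in(0,1]$ with the following properties. Put
$$\lambda=\frac f\rho,\quad q=\frac1{1+\lambda},\quad \kappa=-\mathbb E\rho f,\quad D=2q+\frac{\gamma\rho^2}{q^2},\quad \chi=\frac{\gamma\rho^2}{q^2D}\in(0,1).$$
Then $f$ and $q$ are smooth, grow at most linearly, and satisfy

$$q^2=\tau\rho^2+\rho(sZ+\gamma f),\tag2$$
$$\mathbb EfZ=-\sqrt\delta\,\|f\|,\qquad \gamma\|f\|=s\sqrt\delta,\tag3$$
$$\kappa+\mathbb E(1-q)=\mathbb E(1-q)^2=J,\qquad \mathbb Eq^2\le\tau,\tag4$$
$$\mathbb E\chi=\delta,\qquad \mathbb E(\partial_Zf)^2<\mathbb Ef^2.\tag5$$

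If $\bullet={\rm tr}$, then $\tau=1$ and $\kappa=J/(2+\gamma)$. If $\bullet=0$, then $\tau=1-J$ and $\kappa=0$.

*Proof.* **Bounds on δ.** With $p=\rho+f$, we have $L(f)=2-\mathbb E\rho(p+1/p)\le2-2M_1$. Replacing $d$ by $d+2$ multiplies $M_1$ by $(1+\frac1{d(d+2)})^{1/2}$. It multiplies $1-\frac1{4d}$ by the larger factor $1+\frac2{(4d-1)(d+2)}$. Both sequences tend to 1, so $M_1\ge1-\frac1{4d}$ and $\delta\le\frac12$.

For small $\epsilon>0$, the function $\epsilon\rho(e^{-\rho}-\mathbb E[\rho^2e^{-\rho}]-\operatorname{sgn}Z)\in\mathcal F_0$ has $L,R>0$. Hence $\delta>0$.

**Existence.** Take a maximizing sequence $f_k$, with $\mathbb Ef_kZ\le0$ by symmetry. Eventually $\mathbb E\rho p_k\le2$. If $\|f_k\|\to\infty$ along a subsequence, the nonnegative functions $p_k/\|f_k\|$ tend weakly to zero, forcing $R(f_k)\to0$. So the sequence is bounded and has a weak limit point $f$.

Extend $L$ by $-\infty$ outside $\mathcal F_{\rm tr}$. It is concave and, by Fatou's lemma, upper semicontinuous. Hence $dL(f)\ge\delta$ and
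$$\Psi(f):=\mathbb EfZ+\sqrt\delta\|f\|\le0.$$

**Multipliers.** For large $K$ and small $\epsilon$, the function $-\epsilon Z\mathbf 1\{|Z|\le K,\rho\ge1/K\}\in\mathcal F_0$ has finite $L$ and $\Psi<0$. No function in $\mathcal F_\bullet$ has $\Psi\le0$ and $dL>\delta$, since mixing it with this Slater point would contradict (1). Thus $f$ maximizes $L$ subject to $\Psi\le0$, and $L(f)=J$.

By the Lagrange multiplier theorem, $f$ maximizes $L-(\tau-1)\mathbb E\rho f-s\Psi$ over $\mathcal F_{\rm tr}$ for some $s\ge0$ and $\tau\in\mathbb R$, with $\tau=1$ in the trace case. If $s=0$, pointwise maximization makes $f$ a function of $\rho$ alone, so $R(f)=0$. Hence $s>0$ and $\Psi(f)=0$. Define $\gamma$ by (3). Stationarity under bounded perturbations supported on $\{1/K\le\rho,p\le K\}$ gives (2).

**Identities.** By (3), $w=sZ+\gamma f$ is orthogonal to $f$. By (2), $wf=q-q^2-\tau\rho f$. Therefore $\mathbb Eq^2-\mathbb Eq=\tau\kappa=\kappa$. Also $J=L(f)=\kappa+1-\mathbb Eq$, and (2) gives $\mathbb Eq^2=\tau-\gamma\kappa$. These identities imply (4) and the stated values of $\tau,\kappa$.

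Equation (2) reads
$$q^2-\gamma\rho^2/q=\xi:=(\tau-\gamma)\rho^2+s\rho Z.\tag6$$
So $q$ is smooth, $\partial_Zq=s\rho/D$, and $\partial_Zf=-(s/\gamma)\chi$. Considering the sign of $w$ in (2) gives $-\rho<f\le\max(\tau^{-1/2},-sZ/\gamma)$, and hence linear growth. Gaussian integration by parts in (3) gives $\mathbb E\chi=\delta$. Finally, $\mathbb E(\partial_Zf)^2<(s/\gamma)^2\delta=\mathbb Ef^2$. ∎

### Proof of Theorem 2

The argument above gives $\kappa>0$ for every maximizer of the trace problem. No such maximizer lies in $\mathcal F_0$, so $\delta_0<\delta_{\rm tr}$.

We will repeatedly use the elementary inequality
$$\lambda|y+e|^2+|e|^2\ge\frac\lambda{1+\lambda}|y|^2\qquad(\lambda>-1).\tag7$$

Let $\tilde q$ be real, with $\tilde w=\tilde q^2/\rho-\rho\in L^2$ and $\mathbb E\tilde wZ>0$. We claim
$$\delta_{\rm tr}\le\max\{d\,\mathbb E(1-\tilde q)^2,\ 1-R(\tilde w)\}.\tag8$$
Indeed, (7) with $y=1$ gives $L(f)\le\mathbb E(1-\tilde q)^2+\mathbb Ef\tilde w$. If $1-R(\tilde w)\le\delta$, the angle between $\tilde w$ and $Z$ is at most $\arcsin\sqrt\delta$. The angle between $-f$ and $Z$ is $\arccos\sqrt\delta$. Hence $\mathbb Ef\tilde w\le0$, which proves (8).

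For lower bounds on $\delta_{\rm tr}$, take $f=\rho^be^{-aZ}-\rho$. Then
$$L=2-e^{a^2/2}(M_{1+b}+M_{1-b}),\qquad R=\frac{a^2e^{a^2}M_b^2}{1-2e^{a^2/2}M_{1+b}+e^{2a^2}M_{2b}}.$$

| $d$ | $(a,b)$ | $dL$ | $R$ |
|---|---|---|---|
| 1 | (.315, .25) | .3011 | .3043 |
| 2 | (.229, .3) | .3223 | .3237 |

For upper bounds, take $\tilde q=\sqrt\rho\,(a+b\sqrt\rho+cZ)$, so that $\tilde w=(a+b\sqrt\rho+cZ)^2-\rho$. Only $(M_{1/2},M_1,M_{3/2})$ is needed. It equals $(.822179,.797885,.860040)$ for $d=1$ and $(.906403,.886227,.919063)$ for $d=2$.

| $d$ | $(a,b,c)$ | $d\,\mathbb E(1-\tilde q)^2$ | $\mathbb E\tilde wZ$ | $\mathbb E\tilde w^2$ | $1-R(\tilde w)$ |
|---|---|---|---|---|---|
| 1 | (.45, .55, .25) | .3220 | .45110 | .29962 | .3208 |
| 2 | (.55, .445, .202) | .3327 | .38515 | .22219 | .3324 |

Allowing for rounding,
$$.301<\delta_{\rm tr}(1)<.3221,\qquad .3222<\delta_{\rm tr}(2)<.3328.\tag9$$

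For $d\to\infty$, let $a=1/(3\sqrt d)$. Take $\tilde q=\rho^{2/3}+a\rho^{1/3}Z$ and $f=C\rho^{1/3}e^{-aZ}-\rho$, with $C$ chosen so that $f\in\mathcal F_0$. Since $\log M_t=t(t-2)/(4d)+O(d^{-2})$,
$$dL(f)=d(1-e^{a^2}M_{4/3}M_{2/3})\to1/3.$$
Let $Z'$ be an independent standard normal. The variables $3\sqrt{2d}\,(f,\ \tilde q-1,\ \tilde w)$ converge, with their second moments, to
$$(-2Z'-\sqrt2Z,\quad 2Z'+\sqrt2Z,\quad -2Z'+2\sqrt2Z).$$
So the lower bound from (1) and the upper bound (8) both tend to $1/3$. ∎

### An inequality for the optimizer

The next lemma will show that making the weights depend on $A$ creates no negative outlying eigenvalue.

**Lemma 4.** $\displaystyle\Delta:=\frac{(\mathbb Eq\rho Z)^2}{\mathbb Eqf^2}-\mathbb Eq(Z^2-1)\ge0.$

*Proof.* Primes denote derivatives in $Z$. Integration by parts gives
$$\Delta=s^2\sigma-\mathbb Eq'',\qquad \sigma=\frac{(\mathbb E[\rho^2/D])^2}{\mathbb Eqf^2}.$$

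**Upper bounds on $\mathbb Eq''$.** Differentiating (6) twice gives
$$q''=\frac{s^2}{2\gamma}\chi(1-\chi)(3\chi-1)\le\frac{s^2\chi}{6\gamma}.$$
Therefore
$$\mathbb Eq''\le s^2\delta/(6\gamma).\tag{10}$$

Suppose now that $\gamma<\tau$, and put $a=(\tau-\gamma)\rho/s$. When $Z\ge-a$, we have $\xi\ge0$, so $\chi\le1/3$ and $q''\le0$. In this range also $q'\le s\rho/(2\sqrt\xi)$, while $q'>0$ everywhere. With $\phi$ the normal density,
$$\mathbb E[q''\mid\rho]=\int_0^\infty z\big(q'(z)-q'(-z)\big)\phi(z)\,dz\le\frac s{2\sqrt{\tau-\gamma}}\int_a^\infty z\sqrt{\frac a{z+a}}\,\phi(z)\,dz.$$
The last integral is at most $\phi(a)/\sqrt2$, and $\mathbb E\phi(t\rho)=\phi(0)(1+t^2/d)^{-d/2}\le\phi(0)/t$. For $d=1$, we instead bound the density of $\rho$ by $\sqrt{2/\pi}$ and integrate in $a$ first. This gives
$$\mathbb Eq''\le\frac{k_d\,s^2}{(\tau-\gamma)^{3/2}},\tag{11}$$
where
$$k_1=\sqrt{\tfrac2\pi}\,\frac{\sqrt2-\log(1+\sqrt2)}4<.107,\qquad k_d=\frac1{4\sqrt\pi}<.142\quad(d\ge2).$$

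**Lower bounds on σ.** We have $\mathbb E[\rho^2/q]=1-\kappa$, so $\mathbb E[qD]\le2\tau+\gamma$. Apply Hölder's inequality to the cube roots of
$$\rho^4=(\rho^2/D)(\rho^2/q)(qD),\qquad \gamma\rho^2=\chi\cdot q\cdot(qD).$$
Since $\mathbb Eq\le1$,
$$\mathbb E\frac{\rho^2}D\ge\frac{M_{4/3}^3}{(1-\kappa)(2\tau+\gamma)},\qquad \gamma M_{2/3}^3\le\delta(2\tau+\gamma).\tag{12}$$

Both moments increase with $d$, by Jensen's inequality for averages. For $d=1$, we have $M_{4/3}^6>.3289$ and $M_{2/3}^3>.51$. For $d=2$, the corresponding bounds are $.54$ and $.71$. By (9), (12) and $\delta\le1/2$, it follows that $x:=\gamma/\tau\le8$.

Next, (4) and $\operatorname{Var}(\rho^2)=2/d$ give
$$\mathbb Eqf^2=\operatorname{Cov}(\rho^2,q)-J\le\sqrt{\tfrac2d\big(J-(J-\kappa)^2\big)}-J.$$
Maximizing over $J$ bounds this by:

- $1/(2d)$ in all cases;
- $(\sqrt3-1)/2<.367$ when $d=1$ and $\kappa=0$;
- $\sqrt6-2<.45$ when $d=1$ and $0\le\kappa\le J/2$.

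**Case 1: $d\ge2$ or $\bullet=0$.** Here $\sigma\ge C/(\tau^2(2+x)^2)$, with $C=2.16$ for $d\ge2$ and $C=.896$ for $d=1$.

If $x\le1/4$, then $(\tau-\gamma)^{3/2}\sigma\ge.128\,C>k_d$, and (11) finishes the proof.

If $1/4\le x\le8$, then $6\gamma\sigma\ge8C/(27\tau)\ge\delta$, and (10) finishes it. The last inequality uses $\delta\le1/2$ for $d\ge2$, and $\delta\tau=\delta(1-\delta)\le1/4$ for $d=1$.

**Case 2: $d=1$ and $\bullet={\rm tr}$.** Here $(1-\kappa)(2+\gamma)=2+\gamma-\delta$. So $\sigma\ge.73/(2+\gamma-\delta)^2$, with $.3<\delta<.323$.

If $\gamma\le.29$, then $(1-\gamma)^{3/2}\sigma\ge.598\cdot.73/1.99^2>k_1$, and (11) applies.

If $.29\le\gamma\le8$, then
$$\frac{\delta(2+\gamma-\delta)^2}\gamma\le\frac{.323(1.677+\gamma)^2}\gamma<4.32<6\cdot.73.$$
The middle expression is convex, so it suffices to check the endpoints. Now (10) applies. ∎

## 3. Exploring a Gaussian matrix

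The next lemma is a form of Gaussian conditioning [12, 13], close to Lu's Householder representation [14].

Let $B$ be an $m\times N$ standard Gaussian matrix, independent of some initial data, with $m/N\to\alpha$. At step $k$ we choose a unit vector $\varphi_k\in\mathbb F^m$, determined by the past and orthogonal to the earlier choices. Let $P_k$ project onto $\varphi_1,\dots,\varphi_k$.

**Lemma 5.** On an enlarged probability space, step $k$ reveals a unit vector $u_k$ orthogonal to $u_1,\dots,u_{k-1}$, and a standard Gaussian $\zeta_k\in\mathbb F^m$ independent of the past, such that
$$Bu_k=\ell_k\varphi_k+(I-P_k)\zeta_k,\qquad B^*\varphi_k\in\operatorname{span}(u_1,\dots,u_k).$$
Here $\ell_k$ is distributed as the norm of a standard Gaussian in $\mathbb F^{N-k+1}$. Both $Bu_k$ and $B^*\varphi_k$ are known after step $k$.

*Proof.* Let $Q_k$ project onto $u_1,\dots,u_k$. We maintain
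$$B=\sum_{j\le k}(Bu_j)u_j^*+(I-P_k)B_k(I-Q_k),$$
with $B_k$ standard Gaussian and independent of everything revealed. Define $\ell_ku_k=(I-Q_{k-1})B_{k-1}^*\varphi_k$. Resample the component $\varphi_k^*B_{k-1}$ to obtain $\tilde B$, and put $\zeta_k=\tilde Bu_k$. Resample the component $\tilde Bu_k$ to obtain $B_k$. Independence of orthogonal Gaussian components proves the induction step. ∎

Collecting $K$ steps as columns, we get
$$BU=\zeta+\Phi(\sqrt N\,I+\Theta),\qquad \|\Theta\|_F=O_P(K)\quad(K\le\sqrt N),\tag{13}$$
because the entries of $\Theta$ have bounded second moments.

### The row model

Suppose the initial data contain i.i.d. Gaussian rows $\omega_i$. Then the rows $(\omega_i,\zeta_{1i},\zeta_{2i},\dots)$ are i.i.d. We identify a function of one row with the vector of its $m$ evaluations. All such functions used as queries below have finite moments of every order.

Fix $K$. Let $\psi_1,\dots,\psi_K$ be orthonormal in $L^2$, with $\psi_k$ depending only on $\omega,\zeta_1,\dots,\zeta_{k-1}$. Choose the $\varphi_k$ by Gram–Schmidt from their evaluations. For $\psi=\sum x_k\psi_k$, define the linear isometries
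$$u(\psi)=\sum x_ku_k,\qquad \zeta(\psi)=\sum x_k\zeta_k.$$
To *query* a function of the variables revealed so far means to add it to this span, by Gram–Schmidt in $L^2$.

By (13) and the law of large numbers,
$$Bu(\psi)\simeq\zeta(\psi)+\alpha^{-1/2}\psi,\tag{14}$$
where $\simeq$ means that the difference has $\ell_4$ norm $o_P(m^{1/4})$. The vector $B^*\psi$ lies in the span of the $u_k$, with coordinates $(Bu_k)^*\psi$. Therefore
$$\|B^*\psi\|_2/m\ \to\ \|\Pi\psi+\alpha^{-1/2}\zeta(\psi)\|\tag{15}$$
in probability, where $\Pi$ is the $L^2$ projection onto the linear span of the $\zeta_k$.

### An iteration

For independent standard Gaussians $g,h\in\mathbb F^r$, the variables
$$\rho=|g|/\sqrt r,\qquad Z=\sqrt\beta\,\operatorname{Re}(g^*h)/|g|$$
have the law used in (1). For real $\psi=\psi(\rho,Z)$, rotation invariance and taking traces give
$$\mathbb E\psi gg^*=\mathbb E[\psi\rho^2]I,\quad \mathbb E\psi gh^*=\frac{\mathbb E[\psi\rho Z]}{\sqrt d}I,\quad \mathbb E\psi hh^*=\mathbb E\Big[\psi\Big(1+\frac{Z^2-1}d\Big)\Big]I.\tag{16}$$

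Let $\omega$ contain independent standard Gaussians $g,h_0\in\mathbb F^r$, and let $0<b<1$. Let $f(\rho,Z)$ have linear growth, be Lipschitz in $Z$, and satisfy $\mathbb E(\partial_Zf)^2<\mathbb Ef^2$. Write $Z_t$ for the variable $Z$ built from $(g,h_t)$. Querying coordinatewise, define
$$F_t=f(\rho,Z_t)\frac g\rho,\qquad k_{t+1}=\frac{\zeta(F_t)}{\|f\|},\qquad h_{t+1}=bk_{t+1}+\sqrt{1-b^2}\,h_0.\tag{17}$$
This is an approximate message passing recursion. Its convergence argument follows [12, 15].

**Lemma 6.** Each $h_t$ and $k_t$ is standard Gaussian and independent of $g$. Moreover $\|k_{t+1}-k_t\|\to0$ and $\|Z_{t+1}-Z_t\|\to0$.

*Proof.* These vectors are jointly Gaussian and independent of $g$. By induction and rotation invariance, $\mathbb Eh_th_{t'}^*=c_{tt'}I$ with $c_{tt'}$ real, $c_{tt}=1$, and
$$c_{t+1,t'+1}=1-b^2+b^2\,\mathbb E[f(\rho,Z_t)f(\rho,Z_{t'})]/\|f\|^2.$$
The pair $(Z_t,Z_{t'})$ is Gaussian with correlation $c_{tt'}$ and is independent of $\rho$. Expand $f$ in Hermite polynomials in $Z$ and use $1-c^j\le j(1-c)$. This gives
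$$1-c_{t+1,t}\le\frac{\mathbb E(\partial_Zf)^2}{\mathbb Ef^2}\,(1-c_{t,t-1}).$$
Hence $c_{t+1,t}\to1$. ∎

From now on, rotate so that the range of $X_0$ is spanned by the first $r$ coordinates. Write $A=[G\ B]$, let $g_i$ be the rows of $G$, and put $\rho_i=|g_i|/\sqrt r$. For Hermitian $H$, let $H_\perp$ be its lower right $(n-r)\times(n-r)$ block and $H_{\mathcal T}$ the rest. The symbols $f,q,\lambda,s,\gamma,\tau,\kappa$ refer to Lemma 3.

## 4. Recovery above the threshold

Let $\alpha>\alpha_\bullet$. In particular, $\alpha>2d$. Run (17) on $B$ through the query $F_T$, with $b=\sqrt{\alpha_\bullet/\alpha}$ and with $h_0$ independent of $A$. Define
$$\bar\lambda_i=\min\{\lambda(\rho_i,Z_{T,i}),\Lambda\},\qquad Y=\kappa I+\frac1m\sum_i\bar\lambda_ia_ia_i^*.$$
Call a quantity *small* if, for each $\epsilon>0$, it is whp at most $\epsilon$ in absolute value once the constants $T,\Lambda$ are large enough.

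**Step 1: $\|Y_{\mathcal T}\|_F$ is small.** The upper left block tends to $(\kappa+\mathbb E\bar\lambda\rho^2)I$. This is small because $\kappa=-\mathbb E\lambda\rho^2$.

The function $F_T$ depends on the $\zeta$'s only through $k_T$. By (16) and (3),
$$\Pi F_T=\frac{b\,\mathbb EfZ}{\sqrt d}\,k_T=-\alpha^{-1/2}\|f\|\,k_T.$$
So (15) gives
$$\|B^*\operatorname{diag}(\lambda)G\|_F/m\to\alpha^{-1/2}\|f\|\,\|k_{T+1}-k_T\|,$$
which is small by Lemma 6. Truncation changes this quantity by at most $C\|\rho(\lambda-\bar\lambda)\|+o_P(1)$, which is also small.

**Step 2: $\lambda_{\min}(Y_\perp)\ge1/\alpha_\bullet-1/\alpha-\text{small}$.** We first extend the exploration until it contains an approximate bottom eigenvector.

Add an independent standard Gaussian $y_0\in\mathbb F^m$ to the span of the $\varphi$'s. Then $x_0=B^*y_0$ is a known vector in the span of the $u$'s. For any such vector $x$, the vector $Bx$ is known. Adding $\operatorname{diag}(\bar\lambda)Bx$ to the span of the $\varphi$'s puts $Y_\perp x$ in the span of the $u$'s. Thus, after $K=O(\log^2n)$ steps, this span contains $Y_\perp^jx_0$ for all $j\le\log^2n$.

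Whp $\|Y_\perp\|\le C_\Lambda$. A bottom unit eigenvector $v_0$ is independent of $y_0$ and satisfies $\|Bv_0\|_2\ge c\sqrt m$. Hence $|v_0^*x_0|\ge\|x_0\|_2/n$ whp. The power method for $C_\Lambda I-Y_\perp$ shows that some unit vector $u=\sum_{k\le K}x_ku_k$ satisfies $u^*Y_\perp u\le\lambda_{\min}(Y_\perp)+o(1)$.

It remains to bound $u^*Y_\perp u$ uniformly over the explored span. By (13),
$$Bu=y+e,\qquad y=\sum x_k\zeta_k,\qquad \|e\|_2^2/m\le1/\alpha+o_P(1).$$
In the row model, decompose $y=\sum_lw_lh_{T,l}+y'$. Here $w\in\mathbb F^r$, $|w|\le1$, and $y'$ is a centered Gaussian independent of $(g,h_T)$. Put
$$v=tGw,\qquad t=-\frac{\mathbb Eq\rho Z}{\sqrt d\;\mathbb Eqf^2}.$$
By Step 1, $u^*B^*\operatorname{diag}(\bar\lambda)v/m$ is small. Applying (7) to $Bu+v=(y+v)+e$ therefore gives
$$u^*Y_\perp u\ge\kappa-\frac1\alpha+\frac1m\sum_i\Big[\frac{\bar\lambda_i}{1+\bar\lambda_i}|y_i+v_i|^2-\bar\lambda_i|v_i|^2\Big]-\text{small}.$$

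The average is a quadratic form in the bounded vector $(x,w)$. By Chebyshev's inequality, its matrix is within $O_P(K/\sqrt m)$ of its mean in Frobenius norm. Replacing $\bar\lambda$ by $\lambda$ in the mean causes a small error.

Now use (16), together with $\lambda/(1+\lambda)=1-q$ and $\rho^2(\lambda-1+q)=qf^2$. The mean equals
$$\mathbb E(1-q)-|w|^2\Big(\frac{\mathbb Eq(Z^2-1)}d+\frac{2t\,\mathbb Eq\rho Z}{\sqrt d}+t^2\mathbb Eqf^2\Big)=\mathbb E(1-q)+\frac{|w|^2\Delta}d.$$
Lemma 4 and (4) complete this step.

**Step 3: two $\ell_1$ bounds.** Whp, for all Hermitian $H$,
$$\|\mathcal A(H)\|_1\le4m\|H\|_*,\qquad \|\mathcal A(H_{\mathcal T})\|_1\ge cm\|H_{\mathcal T}\|_F.\tag{18}$$
The first bound follows from $\|A\|^2\le4m$.

For the second we use the Carbery–Wright inequality [16]: a polynomial $P$ of degree at most two in Gaussian variables satisfies $\Pr(|P|\le t\|P\|)\le C\sqrt t$. For fixed $H$ with $\|H\|_F=1$, we have $\|a_i^*Ha_i\|\ge1$, so $\mathbb Ee^{-|a_i^*Ha_i|/t}\le C\sqrt t$. Hence
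$$\Pr(\|\mathcal A(H)\|_1\le tm)\le(C\sqrt t)^m.$$
The matrices $H_{\mathcal T}$ have rank at most $2r$ and form a real space of dimension at most $dn$. Its unit sphere has a $t/(8\sqrt{2r})$-net of size at most $(C/t)^{dn}$. Since $\alpha>2d$, the union bound succeeds for a small fixed $t$. The first bound extends the estimate from the net to the sphere.

**Step 4: conclusion.** This is the approximate certificate argument of [2, 10]. Let $H=X-X_0$ with $X$ as in Theorem 1(a). Then $H_\perp\succeq0$ and $\kappa\operatorname{Tr}H\le0$. With $\eta=(1/\alpha_\bullet-1/\alpha)/2$, Steps 1 and 2 give
$$\eta\operatorname{Tr}H_\perp-\epsilon\|H_{\mathcal T}\|_F\le\langle Y,H\rangle\le\Lambda\|\mathcal A(H)\|_1/m.$$
By (18),
$$c\|H_{\mathcal T}\|_F\le\|\mathcal A(H)\|_1/m+4\operatorname{Tr}H_\perp.$$
The constants $c,\eta$ do not depend on $\epsilon$. Taking $\epsilon=c\eta/8$ bounds $\|H_{\mathcal T}\|_F+\operatorname{Tr}H_\perp$ by $C\|\mathcal A(H)\|_1/m$. This proves Theorem 1(a). ∎

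## 5. Failure below the threshold

Deleting measurements preserves the conclusion, so assume $1<\alpha<\alpha_\bullet$.

Consider the open convex cone $\{H:H_\perp\succ0\}$, intersected with $\{\operatorname{Tr}H<0\}$ in the trace case. If it meets $\ker\mathcal A$, then $X_0+tH$ proves (b) for small $t>0$.

Otherwise, separation gives $\mu\in\mathbb R^m\setminus\{0\}$ and $\kappa_0\ge0$, with $\kappa_0=0$ if $\bullet=0$, such that
$$Y=\kappa_0I+\frac1m\sum_i\mu_ia_ia_i^*\succeq0,\qquad Y_{\mathcal T}=0.\tag{19}$$
Normalize so that $\sum\mu_i^2\rho_i^2=m$. We show that whp no such $Y$ exists.

**Step 1: whp every such μ has at least $c_0m$ entries of size at least $c_0$.** Whp $\|B\|\le2\sqrt m$. For a small constant $c$, a union bound shows that every submatrix of $\lceil cm\rceil$ rows of $B$ has least singular value at least $\sqrt n/2$.

Some column $x$ of $\operatorname{diag}(\mu)G$ has $\|x\|_2\ge\sqrt m$, and $B^*x=0$ by (19). Let $I$ index its $\lceil cm\rceil$ largest entries. Then
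$$\tfrac12\sqrt n\,\|x_I\|_2\le2\sqrt m\,\|x_{I^c}\|_2.$$
So $\|x_{I^c}\|_2\ge c'\sqrt m$, and hence $|x_i|\ge c'$ on $I$. Discarding the at most $cm/2$ indices with $|g_i|>C$ proves the claim.

**Step 2: a lower bound on the trace.** For a small constant $\rho_0>0$, put
$$S=\{i:\rho_i<\rho_0\},\quad p_0=\Pr(\rho<\rho_0),\quad N=\lfloor(1-2\alpha p_0)n\rfloor,\quad \alpha'=\frac\alpha{1-2\alpha p_0}.$$
Whp there is an $N$-dimensional subspace $\mathcal E$ orthogonal to the range of $X_0$ and to all $a_i$ with $i\in S$. Choose it, and an orthonormal basis of it, using only $G$ and these rows.

Let $B'$ be the restriction of $A$ to $\mathcal E$, with the rows in $S$ replaced by fresh Gaussian rows. Then $B'$ is standard Gaussian and independent of $G$.

We claim that whp every $Y$ in (19) satisfies
$$\operatorname{Tr}(P_{\mathcal E}Y)\ge c_1n,\tag{20}$$
with $c_1>0$ independent of all sufficiently small $\rho_0$.

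For $i,j\notin S$, let $e_i$ be the unit vector along $P_{\mathcal E}a_i$, and put
$$\nu_i=\mu_i|P_{\mathcal E}a_i|^2/m,\qquad \Gamma_{ij}=|e_i^*e_j|^2-1/N.$$
We have $\|\Gamma-I\|=o_P(1)$, because the off-diagonal part $\Gamma^\circ$ has $\mathbb E\operatorname{Tr}(\Gamma^\circ)^4=O(1/n)$. To see this, note that the $O(n^3)$ terms with a repeated index are each $O(n^{-4})$. For distinct indices, the fourth moments of the sphere give $\mathbb E[\Gamma_{ij}\Gamma_{jk}\mid e_i,e_k]=c_N\Gamma_{ik}$ with $c_N=O(n^{-2})$. So each remaining term is $O(n^{-6})$.

By (19),
$$e_j^*Ye_j-\operatorname{Tr}(P_{\mathcal E}Y)/N=(\Gamma\nu)_j.$$
Since $Y\succeq0$ and $\|\sum e_je_j^*\|\le C$, the left side has $\ell_1$ norm at most $C\operatorname{Tr}(P_{\mathcal E}Y)$. The right side has $\ell_1$ norm at least $\|\nu\|_1-o_P(\sqrt m)\|\nu\|_2$. Step 1 gives $\|\nu\|_1\ge cm$ when $p_0$ is small, while $\|\nu\|_2\le C\sqrt m/\rho_0$. This proves (20).

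**Step 3: an approximate feasible direction.** For a small $\eta>0$, put
$$\epsilon=\eta\rho_0,\qquad \tilde f=f+\frac\epsilon{\gamma\max(\rho,\rho_0)},\qquad \hat q=\frac q{\sqrt{1-\epsilon}}.$$
Then $|\tilde f-f|\le\eta/\gamma$. By (2),
$$q^2+\epsilon=\tau\rho^2+\rho(sZ+\gamma\tilde f)\qquad\text{on }\{\rho\ge\rho_0\}.\tag{21}$$
By (3)–(5) and $\alpha<\alpha_\bullet$, we can fix $\eta$ so that, for all sufficiently small $\rho_0$,
$$\mathbb E(\partial_Z\tilde f)^2<\mathbb E\tilde f^2,\qquad b:=\frac{\gamma\|\tilde f\|}s\sqrt{\frac{\alpha'}d}<1,\qquad \theta:=\alpha'\,\mathbb E(1-\hat q)^2<1.$$
Indeed, $b^2$ and $\theta$ tend to $\alpha/\alpha_\bullet$ as $\eta,\rho_0\to0$.

Put a bounded number of columns of $B'$ into the initial data, and explore the remaining columns.

*The off-diagonal block.* Use $r$ reserved columns as $h_0$, and run (17) with $\tilde f$ and $b$. Let the $l$th column of $V$ be $b\,u(F_{T,l})/\|\tilde f\|$ plus $\sqrt{1-b^2}$ times the $l$th reserved basis vector. By (14),
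$$B'V\simeq h_{T+1}+\frac b{\sqrt{\alpha'}\,\|\tilde f\|}F_T.$$
Regard the columns of $V$ as vectors in $\mathcal E$. Let $H_1$ be the Hermitian matrix with zero diagonal blocks and lower left block $\frac s2\sqrt{\beta/r}\,V$. Then $\mathcal A(H_1)$ vanishes on $S$. Off $S$, up to an $\ell_2$ error $o_P(\sqrt m)$, it equals
$$\rho\big(sZ_{T+1}+\gamma\tilde f(\rho,Z_T)\big).\tag{22}$$

*The positive block.* Evaluate $\hat q$ at $(\rho,Z_T)$. Starting from an unused reserved column $y_0=B'e$, query successively
$$\psi_j=\sqrt{\alpha'}\,(\hat q-1)y_j,\qquad y_{j+1}=\zeta(\psi_j).$$
Inductively, $y_j$ is a centered Gaussian of variance $\theta^j$, independent of $(g,Z_T)$ and the variables entering earlier queries. Indeed, this property makes $\psi_j$ orthogonal to all earlier queries, so $y_{j+1}$ is a multiple of a new $\zeta_k$. By (14),
$$B'\Big(e+\sum_{j<\ell}u(\psi_j)\Big)\simeq\hat q\sum_{j\le\ell}y_j-(\hat q-1)y_\ell.$$
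The vector in parentheses has squared norm $\sum_{j\le\ell}\theta^j$, which is also the variance of $\sum_{j\le\ell}y_j$. After normalizing, we obtain a unit vector $u\in\mathcal E$ with $B'u\simeq\hat qy+\mathrm{err}$. Here $y$ is a standard Gaussian independent of $\hat q$, and $\|\mathrm{err}\|_{L^4}=O(\theta^{\ell/2})$.

Repeat this with $k$ reserved columns. The resulting $y$'s are independent. The average $W$ of the $k$ matrices $uu^*$ is positive semidefinite, is supported on $\mathcal E$, and has trace one. It satisfies
$$\frac1m\sum_{i\notin S}(a_i^*Wa_i-\hat q_i^2)^2\le C(k^{-1}+\theta^\ell)+o_P(1).\tag{23}$$

**Step 4: contradiction.** Let $P_0$ project onto the range of $X_0$, and set
$$H=(1-\epsilon)W+\frac\epsilon NP_{\mathcal E}-\frac\tau rP_0-H_1.$$
Then $\operatorname{Tr}H=1-\tau$, so $\kappa_0\operatorname{Tr}H=0$ in both variants.

On $S$, we have $\mathcal A(H)_i=-\tau\rho_i^2$. Off $S$, we have $|P_{\mathcal E}a_i|^2/N=1+o_P(1)$ uniformly. By (21)–(23) and Lemma 6, the mean square of $\mathcal A(H)$ off $S$ can be made arbitrarily small by taking $T,\ell,k$ large. Thus, whp,
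$$\Big(\frac1m\sum_i\frac{\mathcal A(H)_i^2}{\rho_i^2}\Big)^{1/2}\le2\rho_0\sqrt{p_0}.$$
Combining (19), (20) and Cauchy–Schwarz gives
$$\eta\rho_0c_1\le\frac\epsilon N\operatorname{Tr}(P_{\mathcal E}Y)\le\langle Y,H\rangle=\frac1m\sum_i\mu_i\mathcal A(H)_i\le2\rho_0\sqrt{p_0}.$$
The constants $\eta,c_1$ do not depend on $\rho_0$, whereas $p_0\to0$ as $\rho_0\to0$. A sufficiently small $\rho_0$ gives a contradiction. This proves Theorem 1(b). ∎
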